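\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\def\d{\,\mathrm{d}}

\begin{document}
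\title[Relaxation of the bump-on-tail instability]{Relaxation of the Bump-on-Tail Instability without Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional bump-on-tail instability with a Gaussian seed, without collisions or forcing, on the kinetic time scale of quasilinear theory. For the self-consistent envelope equations of a narrow beam in a cold plasma, we prove that the waves are amplified at least as much as Landau's rate predicts: mode coupling can only add to the spectrum. We deduce that the bump disappears, in the sense that the velocity distribution averaged up to the kinetic time $\tau$ is non-increasing up to an error $O(1/\tau)$. This conclusion carries over to the Vlasov--Poisson system in the narrow beam limit.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We consider a weak warm electron beam coupled to the plasma waves that it amplifies:
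\begin{equation}\label{eq:main}
\begin{cases}
\partial_t g+\partial_x g+p\,\partial_\theta g+2\sqrt\eps\,\re(Ae^{-i\theta})\,\partial_p g=0,\\
\partial_t A=-\sqrt\eps\,J,\qquad J=\int e^{i\theta}(g-G_0)\d z,\\
g(0,x,\theta,p)=G_0(p),\qquad A(0,x)=A_0(x).
\end{cases}
\end{equation}
Here $x\in\R$, $z=(\theta,p)\in(\R/2\pi\Z)\times\R$ and $\d z=\d\theta\d p/2\pi$. The unknown $g$ is the distribution of the fast electrons in phase $\theta$ and rescaled velocity $p$, and $A(t,x)\in\C$ is the envelope of the electric field. The small parameter $\eps$ measures the density of the beam. System \eqref{eq:main} is the narrow beam limit of the Vlasov--Poisson system with a cold bulk, as we prove in Section \ref{sec:VP}. It is the space-dependent form of the single wave model \cite{OWM71}, and also the one-dimensional model of the free-electron laser \cite{BMP89}.

We make two standing assumptions.
\begin{itemize}
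\item[(G)] $G_0\in C^\infty(\R;[0,1])$, with $G_0=1$ on $(-\infty,-R]$ and $G_0=0$ on $[R,\infty)$ for some $R>0$.
\item[(S)] $A_0$ is a stationary, centred, circular Gaussian process with covariance $\E[A_0(x)\overline{A_0(0)}]=\frac1{2\pi}\int e^{ikx}S_0(k)\d k$. The density $S_0$ is continuous and positive, and
\[
\int(1+k^4)S_0(k)\d k+\int\frac{|\log S_0(k)|}{1+k^2}\d k<\infty .
\]
\end{itemize}
Thus $G_0$ is the end of a tail, which may carry arbitrary bumps in $[-R,R]$. The only randomness is that of the seed $A_0$.

\subsection{Background}
Quasilinear theory goes back to Vedenov, Velikhov and Sagdeev \cite{VVS62} and to Drummond and Pines \cite{DP62}. For \eqref{eq:main} it predicts that, on the kinetic time scale $\tau=\eps t$, the wave spectrum $\mathsf S$ and the mean distribution $\mathsf G$ satisfy
\begin{equation}\label{eq:QL}
\partial_\tau\mathsf S=2\pi\,\mathsf S\,\partial_p\mathsf G,\qquad 2\pi(\mathsf G-G_0)=\partial_p(\mathsf S-S_0),
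\end{equation}
where the wave number $k$ is identified with the resonant velocity $p$. The first equation is Landau's growth law and the second is a momentum balance. Together they give the diffusion equation $\partial_\tau\mathsf G=\partial_p(\mathsf S\,\partial_p\mathsf G)$. Its best known consequence is that the instability removes the positive slope which drives it, and leaves a plateau.

The derivation of \eqref{eq:QL} is an expansion around free motion. However, neighbouring trajectories separate after a time of order $\eps^{-1/3}$, far shorter than the kinetic time $\eps^{-1}$. Adam, Laval and Pesme \cite{ALP79,LP84} observed that the coupling of modes through resonant particles is then as large as the terms kept in \eqref{eq:QL}, and argued that it increases the growth rate. This has been disputed \cite{LD93,EE08}. An experiment found strong mode coupling but not the predicted increase \cite{TDM87}, and simulations found a non-quasilinear stage before saturation \cite{BEEB11}. See \cite{LP99} for an account of the controversy.

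Rigorous results concern other parts of the picture. Nonlinear instability is known \cite{GS95}, but that analysis ends once the solution has left a small neighbourhood of the equilibrium. Velocity diffusion has been proved in \emph{prescribed} random fields \cite{KP80,PV03,EP10,BB21}, and a similar mechanism produces the diffusive limit of transport noise \cite{Gal20}. Quasilinear systems themselves are studied in \cite{HG23}. For the self-consistent problem, Bardos and Besse \cite{BB20,BB21} showed that the limit is trivial when the field is compact in time, and left the general case open. To our knowledge, it had not been proved that collisionless self-consistent dynamics removes a bump on the kinetic time scale, and the sign of the correction to Landau's law was not known.

\subsection{Main results}
We answer both questions for \eqref{eq:main}. Fix any $\tau>0$, and let
\begin{equation}\label{eq:Geps}
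G^\eps(p)=\frac\eps\tau\int_0^{\tau/\eps}\!\!\int_0^{2\pi}g(t,0,\theta,p)\,\frac{\d\theta}{2\pi}\d t
\end{equation}
be the random velocity distribution recorded at $x=0$ up to the kinetic time $\tau$. Let $G$ be a limit in law of $G^\eps$ as $\eps\to0$, and let $S$ be the limiting spectrum of $A(\tau/\eps,\cdot)$.

\begin{theorem}[Informal version of Theorem \ref{thm:growth}]\label{thm:i1}
Landau's law holds as an inequality:
\[
S\ge S_0\,\E\exp(2\pi\tau\,\partial_pG)\qquad\text{and}\qquad S\ge S_0\exp(2\pi\tau\,\partial_p\E G).
\]
If $G$ is deterministic, the excess is exactly the spectrum of the difference between the field and the linearly amplified seed.
\end{theorem}

For solutions of \eqref{eq:QL} the second inequality is an equality, with $\tau\,\E G$ replaced by $\int_0^\tau\mathsf G$. Hence the correction has the sign predicted in \cite{ALP79}. Moreover, a contribution of mode coupling to the field cannot cancel in the spectrum.

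\begin{theorem}[Informal version of Theorems \ref{thm:relax} and \ref{thm:VP}]\label{thm:i2}
On every bounded interval $I$, the expected positive variation of $G$ is at most $C_I/\tau$. The constant $C_I$ is explicit and depends logarithmically on the size of the seed. The same relaxation holds for the collisionless Vlasov--Poisson system with a cold bulk, in the limit of a narrow beam.
\end{theorem}

Both the rate $1/\tau$ and the logarithm agree with \eqref{eq:QL}.

Let us describe the argument. In \eqref{eq:main} information travels only to the right. We can therefore regard $x$ as the time variable and the seed as a driving noise. Resample this noise on $x>0$. The beam arriving at $x=0$ has a chaotic history, over which we have no control, but this history is the same for the two solutions. On a bounded interval $[0,\ell]$ particle motion is almost free, so the \emph{difference} of the two fields obeys Landau's linear equation for the whole kinetic time. The difference of two conditionally independent copies has at most twice the mean square of one copy, and Theorem \ref{thm:i1} follows. The resampling is the device of Efron and Stein \cite{ES81}, and the resulting inequality is a nonlinear relative of the Szeg\H o--Kolmogorov prediction bound \cite{DM76}. Finally, a conservation law of Gardner's type \cite{Gar63} bounds $\int S$ uniformly in $\tau$, which gives Theorem \ref{thm:i2}.

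We do not prove the equalities \eqref{eq:QL}, which \cite{ALP79} suggests are false, and we show that the averaged profile becomes non-increasing, not that it becomes flat. The next result is the only one that needs an additional hypothesis, which we have not been able to verify.

\begin{theorem}[Informal version of Theorem \ref{thm:plateau}]
Suppose that the wave energy does not concentrate on a vanishing fraction of space. Then the momentum balance in \eqref{eq:QL} holds for the time averages. As $\tau\to\infty$, the averaged spectrum is at least the plateau spectrum of quasilinear theory, at every wave number.
\end{theorem}

\subsection{Organization and notation}
Section \ref{sec:prelim} solves \eqref{eq:main} and derives the uniform estimates. Section \ref{sec:growth} proves the growth inequality, and Section \ref{sec:relax} draws its consequences for the beam. Section \ref{sec:VP} and Appendix \ref{app} treat the Vlasov--Poisson system.

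Constants $C$ may depend on $G_0$, $S_0$ and other fixed parameters, but not on $\eps\in(0,1]$ unless we say so. We write
\[
f=g-G_0,\qquad m(t,x)=\int|f|\d z,\qquad H=\one_{\{p<0\}},\qquad \hat u(\zeta)=\int u(x)e^{-i\zeta x}\d x,
\]
and $\Pc_\eta(k)=\eta/(\pi(\eta^2+k^2))$ for the Poisson kernel.

We use two classical facts \cite{DM76,Koo98}. First, if $\lambda$ is a signed measure with $\int(1+k^2)^{-1}\d|\lambda|<\infty$, then as $\eta\to0$ the function $\Pc_\eta*\lambda$ converges almost everywhere to the density of the absolutely continuous part of $\lambda$ (Fatou's theorem). Second, by (S) there is $a\in L^2(\R)$, vanishing on $(-\infty,0)$, such that $|\hat a|^2=S_0$ on $\R$ and
\begin{equation}\label{eq:outer}
|\hat a(k-i\eta)|^2=\exp\big((\Pc_\eta*\log S_0)(k)\big),\qquad\eta>0 .
\end{equation}
We realize the seed as
\[
A_0(x)=\int_{-\infty}^xa(x-y)\d W(y),
\]
where $W$ is a two-sided complex Brownian motion with $\E|W(x)|^2=|x|$. Let $\Fc_x$ be generated by the increments of $W$ on $(-\infty,x]$. By (S), $A_0$ has $C^1$ paths, and $\E\sup_I|A_0|^2<\infty$ for bounded $I$.

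\section{Causality and uniform estimates}\label{sec:prelim}

Along each line $x-t=\text{const}$, the first equation in \eqref{eq:main} is the Liouville equation of a driven pendulum. For $B\in C([0,\ell];\C)$ put $F_B(y,\theta)=2\re(B(y)e^{-i\theta})$. Let $Z_B=(\Theta_B,V_B)(x;y,z)$ solve $\Theta'=V$, $V'=F_B(x,\Theta)$ with value $z$ at $x=y$. This flow preserves $\d z$, and
\begin{equation}\label{eq:Theta}
\Theta_B(x;y,z)=\theta+p(x-y)+\int_y^x(x-u)F_B(u,\Theta_B(u;y,z))\d u .
\end{equation}
Write $\|\cdot\|_1$ for the norm of $L^1(0,\ell)$. By Gr\"onwall's inequality,
\begin{equation}\label{eq:flow}
\begin{gathered}
|V_B-p|\le2\|B\|_1,\qquad|\Theta_B-\theta-p(x-y)|\le2\ell\|B\|_1,\\
|\Theta_B-\Theta_{\tilde B}|\le2\ell e^{2\ell\|B\|_1}\|B-\tilde B\|_1 .
\end{gathered}
\end{equation}
Suppose that $G_0+f(x)$ is transported by this flow, where $f(0)=f_{\rm in}$ is $C^1$ with compact support. Then $f(x)$ has compact support and solves
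\begin{equation}\label{eq:f}
\partial_xf+p\,\partial_\theta f+F_B\,\partial_pf=-F_B\,G_0' .
\end{equation}
Hence, for continuous $\phi$,
\begin{equation}\label{eq:duhamel}
\int\phi f(x)\d z=\int\phi(Z_B(x;0,z))f_{\rm in}\d z-\int_0^x\!\!\int\phi(Z_B(x;y,z))F_B(y,\theta)G_0'\d z\d y .
\end{equation}
We denote the right-hand side with $\phi=e^{i\theta}$ by $\Jc[B,f_{\rm in}](x)$.

A solution of \eqref{eq:main} means a continuous $A$, together with the function $g$ transported by these flows, such that the second equation holds.

\begin{proposition}\label{prop:wp}
Let $A_0$ be continuous, and let $G_0$ be any smooth function whose derivative has compact support. Then \eqref{eq:main} has a unique global solution. The values $A(t,x)$ and $g(t,x,\cdot)$ depend only on $A_0|_{[x-t,x]}$, and
\[
|A(t,x)|+|J(t,x)|\le C\sup_{[x-t,x]}|A_0|,
\]
where $C$ depends only on upper bounds for $t$ and $\|G_0'\|_{L^1}$.
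\end{proposition}

\begin{proof}
The system is equivalent to
\begin{equation}\label{eq:volterra}
A(t,x)=A_0(x)-\sqrt\eps\int_0^t\Jc[B_{x-s},0](s)\d s,\qquad B_y(u)=\sqrt\eps\,A(u,y+u).
\end{equation}
This involves $A$ only on the triangle with vertices $(t,x)$, $(0,x)$ and $(0,x-t)$. We have $|\Jc[B,0]|\le2\|G_0'\|_{L^1}\|B\|_1$. By \eqref{eq:flow}, $\Jc[\cdot,0]$ is Lipschitz on $\|\cdot\|_1$-bounded sets, with a constant that depends on $G_0$ only through $\|G_0'\|_{L^1}$. The first bound keeps the Picard iterates bounded on each triangle and gives the stated estimate. The second gives their convergence, and uniqueness.
\end{proof}

We return to assumptions (G) and (S). By Proposition \ref{prop:wp}, the solution is stationary in $x$, its value at $(t,x)$ is $\Fc_x$-measurable for \emph{every} $t\ge0$, and $0\le g\le1$.

\begin{proposition}\label{prop:cons}
For all $t$ and $x$,
\begin{equation}\label{eq:cons}
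\E|A(t,x)|^2+\E\int|p|\,|g(t,x,z)-H|\d z=\Ec_0,
\end{equation}
where $\Ec_0=\E|A_0(0)|^2+\int|p|\,|G_0-H|\d p$. In addition, for every $T>0$,
\begin{equation}\label{eq:bounds}
\E|J|^2\le\E m^2\le C,\qquad\E\sup_{t\le T/\eps}\eps|A(t,x)|^2\le C_T\sqrt\eps .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:f} and \eqref{eq:main},
\[
(\partial_t+\partial_x)\int pf\d z=2\sqrt\eps\re(A\bar J)=-\partial_t|A|^2 .
\]
Integrate the first identity along a line $x-t=\text{const}$ and the second at fixed $x$, and take expectations. By stationarity, $\E|A|^2+\E\int pf\d z$ is constant. Since $0\le g\le1$, we have $p(g-H)=|p|\,|g-H|$, and \eqref{eq:cons} follows.

For every $r>0$ we have $\int|g-H|\d z\le2r+r^{-1}\int|p|\,|g-H|\d z$. Optimizing in $r$ gives the bound on $\E m^2$, and $|J|\le m$. Finally, $\sup_{t\le T/\eps}|A|^2\le|A_0|^2+2\sqrt\eps\int_0^{T/\eps}|A||J|\d t$, which gives the last bound.
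\end{proof}

The next lemma is an elementary form of velocity averaging \cite{GLPS88}. For $n\in\Z$ and $\psi\in C_b^1(\R;\C)$, let
\[
f_n[\psi](t,x)=\int e^{in\theta}\psi(p)f(t,x,z)\d z .
\]

\begin{lemma}\label{lem:mix}
For $0\le y\le Y$ and all $t,x$,
\begin{equation}\label{eq:free}
\E\big|f_n[\psi](t+y,x+y)-f_n[e^{inpy}\psi](t,x)\big|\le C_{n,\psi,Y}\sqrt\eps .
\end{equation}
If $n\ne0$, then for every $\tau>0$,
\begin{equation}\label{eq:mix}
\lim_{\eps\to0}\eps\int_0^{\tau/\eps}\E|f_n[\psi](t,0)|\d t=0 .
\end{equation}
\end{lemma}

\begin{proof}
Take $B(u)=\sqrt\eps A(t+u,x+u)$ on $[0,Y]$. By \eqref{eq:duhamel} and \eqref{eq:flow}, the difference in \eqref{eq:free} is at most $C\|B\|_1(1+m(t,x))$. Its expectation is $O(\sqrt\eps)$ by Proposition \ref{prop:cons}.

Let $n\neq0$. Plancherel's theorem and $|f|\le1$ give $\int_\R|f_n[e^{inpy}\psi]|^2\d y\le Cm$. Put $u(t)=\E|f_n[\psi](t,0)|$, which is bounded. By \eqref{eq:free}, stationarity and the Cauchy--Schwarz inequality,
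\[
\frac1Y\int_0^Yu(t+y)\d y\le CY^{-1/2}+C_Y\sqrt\eps .
\]
Average over $t\in[0,\tau/\eps]$, and let $\eps\to0$ and then $Y\to\infty$.
\end{proof}

\section{Landau growth as a lower bound}\label{sec:growth}

In this section we prove the growth inequality. We first specify the limits to which it applies. The spectral measure $\mu_t^\eps$ of the field is defined by
\[
\E\big[A(t,x)\overline{A(t,0)}\big]=\frac1{2\pi}\int e^{ikx}\d\mu_t^\eps(k).
\]
By \eqref{eq:cons}, its mass is at most $2\pi\Ec_0$. Let $\Xc$ be the set of $G:\R\to[0,1]$ with $G-G_0\in L^1$, equipped with the metric
\[
d(G,\tilde G)=\sup\Big\{\Big|\int(G-\tilde G)\phi\d p\Big|:\ |\phi|\le1,\ |\phi'|\le1\Big\}.
\]
Convergence in $\Xc$ implies weak-$*$ convergence in $L^\infty$. The sets $\{\int|p||G-H|\d p\le C\}$ are compact in $\Xc$, so by \eqref{eq:cons} the laws of the profiles \eqref{eq:Geps} are tight.

\begin{definition}
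A pair $(\mu,G)$ is a \emph{limit point at time $\tau$} if, along some sequence $\eps\to0$, $\mu^\eps_{\tau/\eps}\to\mu$ vaguely and $G^\eps\to G$ in law in $\Xc$. We write $S$ for the density of the absolutely continuous part of $\mu$.
\end{definition}

Every sequence $\eps\to0$ has a subsequence that defines a limit point.

The linear response of a profile $G\in\Xc$ is described by the kernel
\[
K_G(r)=\int G_0'(p)e^{ipr}\d p-ir\int(G-G_0)(p)e^{ipr}\d p,\qquad r\ge0,
\]
which is the Fourier transform of $\partial_pG$. We use the same symbol for the Volterra operator $K_GU(x)=\int_0^xK_G(x-y)U(y)\d y$. These operators commute with each other. The map $G\mapsto K_G$ is affine, and continuous from $\Xc$ to $C([0,\ell])$. Moreover $|K_G(r)|\le C+r\|G-G_0\|_{L^1}$. Since $\int_0^\infty e^{ipr-i(k-i\eta)r}\d r=(\eta+i(k-p))^{-1}$, we have
\begin{equation}\label{eq:ReK}
\re\hat K_G(k-i\eta)=\pi\,(\Pc_\eta*\partial_pG)(k),\qquad\eta>0 .
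\end{equation}

\begin{theorem}\label{thm:growth}
Let $\tau>0$, and let $(\mu,G)$ be a limit point at time $\tau$.
\begin{itemize}
\item[(1)] Almost surely, $\partial_pG$ is a locally finite signed measure whose singular part is non-positive. The same is true of $\partial_p\E G$. Denote the densities of their absolutely continuous parts by $G'$ and $(\E G)'$. Then, for almost every $k$,
\[
S(k)\ge S_0(k)\,\E e^{2\pi\tau G'(k)},\qquad S(k)\ge S_0(k)\,e^{2\pi\tau(\E G)'(k)} .
\]
\item[(2)] Suppose that $G$ is deterministic. Then $b=e^{\tau K_G}a$ belongs to $L^2(0,\infty)$, and the Gaussian field $A^{\rm lin}(x)=\int_{-\infty}^xb(x-y)\d W(y)$ has spectral density $S_0e^{2\pi\tau G'}$. The spectral measure of $A(\tau/\eps,\cdot)-A^{\rm lin}$ converges vaguely to $\mu-S_0e^{2\pi\tau G'}\d k$.
\end{itemize}
\end{theorem}

\subsection{Response to a resampling of the seed}
We start with a deterministic estimate. It requires no bound on the derivatives of the incoming beam.

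\begin{lemma}\label{lem:lin}
Let $B,\tilde B\in C([0,\ell];\C)$ with $\beta:=\|B\|_1+\|\tilde B\|_1\le1$, and put $D=B-\tilde B$. Let $G_{\rm in}$ be the $\theta$-average of $G_0+f_{\rm in}$, and let $\varphi_2(r)=\int e^{2i\theta+ipr}f_{\rm in}\d z$. Then
\[
\big\|\Jc[B,f_{\rm in}]-\Jc[\tilde B,f_{\rm in}]+K_{G_{\rm in}}D\big\|_1\le C_\ell\Big(\beta\big(1+\|f_{\rm in}\|_{L^1}\big)+\int_0^{2\ell}|\varphi_2|\d r\Big)\|D\|_1 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Theta} and \eqref{eq:flow}, uniformly in $x$ and $z$,
\[
(\Theta_B-\Theta_{\tilde B})(x;0,z)=\int_0^x(x-y)\,2\re\big(D(y)e^{-i\theta-ipy}\big)\d y+O(\beta\|D\|_1),
\]
and $e^{i\Theta_B}-e^{i\Theta_{\tilde B}}=ie^{i\theta+ipx}(\Theta_B-\Theta_{\tilde B})(1+O(\beta))$. So the difference of the first terms in \eqref{eq:duhamel} is
\[
i\int_0^x(x-y)\Big(D(y)\int e^{ip(x-y)}f_{\rm in}\d z+\overline{D(y)}\,\varphi_2(x+y)\Big)\d y+O\big(\beta\|f_{\rm in}\|_{L^1}\|D\|_1\big).
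\]
For the second terms, \eqref{eq:flow} gives
\[
e^{i\Theta_B}F_B-e^{i\Theta_{\tilde B}}F_{\tilde B}=e^{i\theta+ip(x-y)}F_D(y,\theta)+O\big(\beta|D(y)|+|\tilde B(y)|\,\|D\|_1\big).
\]
After integration in $\theta$, their difference is therefore
\[
-\int_0^xD(y)\int G_0'(p)e^{ip(x-y)}\d p\d y+O(\beta\|D\|_1).
\]
The two terms containing $D$ add up to $-K_{G_{\rm in}}D$. The term containing $\bar D$ has $L^1$ norm at most $\ell\|D\|_1\int_0^{2\ell}|\varphi_2|$.
\end{proof}

Let $\tilde W$ agree with $W$ on $(-\infty,0]$, and let its increments on $(0,\infty)$ be independent of $W$. Let $(\tilde A,\tilde g)$ be the corresponding solution. For $x\ge0$, the difference of the seeds is
\begin{equation}\label{eq:U0}
U_0(x)=A_0(x)-\tilde A_0(x)=\int_0^xa(x-y)\d(W-\tilde W)(y),
\end{equation}
which is independent of $\Fc_0$.

\begin{proposition}\label{prop:resample}
For all $\tau,\ell>0$, as $\eps\to0$,
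\[
\big\|(A-\tilde A)(\tau/\eps,\cdot)-e^{\tau K_{G^\eps}}U_0\big\|_{L^1(0,\ell)}\to0\qquad\text{in probability.}
\]
\end{proposition}

\begin{proof}
For $\sigma\in[0,\tau]$ and $x\in[0,\ell]$, put
\[
U(\sigma,x)=(A-\tilde A)(\sigma/\eps+x,x),\qquad B_\sigma(x)=\sqrt\eps\,A(\sigma/\eps+x,x),
\]
and define $\tilde B_\sigma$ in the same way from $\tilde A$. By Proposition \ref{prop:wp}, the two solutions have the same incoming beam $f_\sigma:=f(\sigma/\eps,0,\cdot)$. Hence
\[
\partial_\sigma U=-\eps^{-1/2}\big(\Jc[B_\sigma,f_\sigma]-\Jc[\tilde B_\sigma,f_\sigma]\big),\qquad B_\sigma-\tilde B_\sigma=\sqrt\eps\,U .
\]
By \eqref{eq:bounds}, $\beta_*:=\sup_\sigma(\|B_\sigma\|_1+\|\tilde B_\sigma\|_1)$ tends to zero in probability. Let $K(\sigma)$ be the operator associated with the $\theta$-average of $G_0+f_\sigma$. On the event $\{\beta_*\le1\}$, Lemma \ref{lem:lin} gives
\[
\|\partial_\sigma U-K(\sigma)U\|_1\le\rho(\sigma)\|U\|_1,
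\]
where
\[
\rho(\sigma)=C_\ell\Big(\beta_*\big(1+m(\sigma/\eps,0)\big)+\int_0^{2\ell}\big|f_2[e^{ipr}](\sigma/\eps,0)\big|\d r\Big).
\]
By \eqref{eq:bounds}, \eqref{eq:mix} and dominated convergence in $r$, the quantity $\rho_*:=\int_0^\tau\rho\d\sigma$ tends to zero in probability. By \eqref{eq:bounds}, $N:=\int_0^\tau\|K(\sigma)\|_{L^1\to L^1}\d\sigma$ has bounded expectation.

The operators $K(\sigma)$ commute, so their propagator is $\exp\int K(\sigma)\d\sigma$. Also $\int_0^\tau K(\sigma)\d\sigma=\tau K_{G^\eps}$. Duhamel's formula and Gr\"onwall's inequality now give
\[
\|U(\tau)-e^{\tau K_{G^\eps}}U(0)\|_1\le\rho_*\,e^{2N+\rho_*}\|U(0)\|_1 .
\]
Finally, $\partial_tA=-\sqrt\eps J$ and \eqref{eq:bounds} show that $\|U(0)-U_0\|_1$ and $\|U(\tau)-(A-\tilde A)(\tau/\eps,\cdot)\|_1$ have expectation $O(\sqrt\eps)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:growth}}
\begin{proof}
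\textbf{Part 1: an inequality at complex wave numbers.}
Fix $\zeta=k-i\eta$ with $\eta>0$. Let
\[
X=\int_0^\ell e^{-i\zeta x}A(\tau/\eps,x)\d x,
\]
and define $\tilde X$ in the same way from $\tilde A$. Given $\Fc_0$, these variables are independent and have the same law. Therefore
\[
\E|X-\tilde X|^2\le2\E|X|^2=\frac1\pi\int\Big|\int_0^\ell e^{i(k'-\zeta)x}\d x\Big|^2\d\mu^\eps_{\tau/\eps}(k').
\]
The integrand on the right is continuous and vanishes at infinity, so the integral converges as $\eps\to0$.

The profile $G^\eps$ is $\Fc_0$-measurable. Hence $(G^\eps,U_0)$ converges in law to $(G,U_0)$, where $G$ is independent of $U_0$. By Proposition \ref{prop:resample} and lower semicontinuity of second moments under convergence in law,
\[
\E\Big|\int_0^\ell e^{-i\zeta x}\big(e^{\tau K_G}U_0\big)(x)\d x\Big|^2\le\frac1\pi\int\Big|\int_0^\ell e^{i(k'-\zeta)x}\d x\Big|^2\d\mu(k').
\]
Now let $\ell\to\infty$. The right-hand side tends to $\eta^{-1}(\Pc_\eta*\mu)(k)$. Almost surely, $K_G$ and $U_0$ lie in the convolution algebra $L^1(\R_+,e^{-\eta x}\d x)$. So the integral on the left tends to $e^{\tau\hat K_G(\zeta)}\hat U_0(\zeta)$. By \eqref{eq:U0},
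\[
\hat U_0(\zeta)=\hat a(\zeta)\int_0^\infty e^{-i\zeta y}\d(W-\tilde W)(y),\qquad\E|\hat U_0(\zeta)|^2=\eta^{-1}|\hat a(\zeta)|^2 .
\]
Fatou's lemma, independence, \eqref{eq:outer} and \eqref{eq:ReK} yield
\begin{equation}\label{eq:key}
\Pc_\eta*\mu\ \ge\ \E\exp(\Pc_\eta*\nu)\quad\text{on }\R,\qquad\nu:=\log S_0+2\pi\tau\,\partial_pG .
\end{equation}

\textbf{Part 2: proof of (1).}
Let $\eta\to0$ along $\eta=1/n$. Integrating \eqref{eq:key} in $k$ and using Fatou's lemma, we find that almost surely
\[
\liminf_{\eta\to0}\int\exp(\Pc_\eta*\nu)\d k<\infty .
\]
Since $u_+^2\le2e^u$, a subsequence of $(\Pc_\eta*\nu)_+$ converges weakly in $L^2$ to some $w$. As $\Pc_\eta*\nu\to\nu$ in distributions, we obtain $\nu\le w$. Thus $\partial_pG$ is a locally finite measure with non-positive singular part.

Let $\chi$ be a smooth cut-off equal to one near $k$. Since $G$ is bounded, an integration by parts shows that $\Pc_\eta*((1-\chi)\partial_pG)(k)=O(\eta)$. Fatou's theorem, applied to $\chi\,\partial_pG$, to $\log S_0$ and to $\mu$, gives
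\begin{equation}\label{eq:bv}
\exp(\Pc_\eta*\nu)\to S_0e^{2\pi\tau G'},\qquad\Pc_\eta*\mu\to S\qquad\text{almost everywhere.}
\end{equation}
The first inequality in (1) follows from \eqref{eq:key} by Fubini's theorem and Fatou's lemma. By Jensen's inequality, \eqref{eq:key} remains true with $\E G$ in place of $G$. The same argument then proves the assertions about $\E G$.

\textbf{Part 3: proof of (2).}
By stationarity and the Riesz representation theorem, there is $b^\eps\in L^2(\R)$ with $\|b^\eps\|_{L^2}^2\le\Ec_0$ such that
\[
\E\Big[A(\tau/\eps,x)\,\overline{\textstyle\int\psi\d W}\Big]=\int b^\eps(x-y)\overline{\psi(y)}\d y,\qquad\psi\in L^2(\R).
\]
By causality, $b^\eps$ vanishes on $(-\infty,0)$. Let $\phi,\psi$ be bounded and supported in $[0,\ell]$. Since $\tilde A$ is independent of $\int\psi\d W$,
\[
\iint\phi(x)b^\eps(x-y)\overline{\psi(y)}\d x\d y=\E\Big[\int\phi\,(A-\tilde A)(\tau/\eps,\cdot)\d x\ \overline{\textstyle\int\psi\d W}\Big].
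\]
The first factor inside the expectation is bounded in mean square. As $G$ is deterministic, Proposition \ref{prop:resample} shows that it converges in probability, and hence weakly in $L^2$ of the probability space, to $\int\phi\,e^{\tau K_G}U_0\d x$. By \eqref{eq:U0}, the expectation tends to $\iint\phi(x)b(x-y)\overline{\psi(y)}\d x\d y$. Thus $b\in L^2$ and $b^\eps\rightharpoonup b$.

We have $|\hat b(k-i\eta)|^2=\exp(\Pc_\eta*\nu)(k)$, so $|\hat b|^2=S_0e^{2\pi\tau G'}$ on $\R$ by \eqref{eq:bv}. The spectral measure of $A(\tau/\eps,\cdot)-A^{\rm lin}$ is
\[
\mu^\eps_{\tau/\eps}-2\re\big(\hat b^\eps\,\overline{\hat b}\big)\d k+|\hat b|^2\d k,
\]
and it converges vaguely to $\mu-|\hat b|^2\d k$.
\end{proof}

\begin{remark}
If $G$ is deterministic, part (2) shows that Landau's law $\mu=S_0e^{2\pi\tau G'}\d k$ holds if and only if $A(\tau/\eps,\cdot)$ is asymptotic to the Gaussian field $A^{\rm lin}$, in mean square against every test function. In this case the quasilinear prediction for the spectrum cannot survive the failure of the assumption of linear wave evolution behind it.
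\end{remark}

\section{Relaxation of the bump}\label{sec:relax}

\subsection{Removal of the positive slope}
To measure a bump in a way that is stable under weak convergence, fix a bounded interval $I$ and $0<h<|I|$, and set
\[
\Rc_{I,h}(G)=\sup\Big\{\frac1h\int_{p'}^{p'+h}G-\frac1h\int_p^{p+h}G:\ p\le p',\ [p,p'+h]\subset I\Big\}.
\]
On functions with values in $[0,1]$, this functional takes values in $[0,1]$ and is weak-$*$ continuous. It vanishes for all $h$ exactly when $G$ is non-increasing on $I$.

\begin{theorem}\label{thm:relax}
Let $I$ be a bounded interval, and put
\[
C_I=\frac{|I|}{2\pi}\log\Big(1+\frac{2\pi\Ec_0}{|I|\,\inf_IS_0}\Big).
\]
For every $\tau>0$, every limit point at time $\tau$ satisfies $\E\big[(\partial_pG)_+(I)\big]\le C_I/\tau$. Consequently, for every $0<h<|I|$,
\[
\limsup_{\eps\to0}\E\,\Rc_{I,h}(G^\eps)\le\frac{C_I}\tau .
\]
\end{theorem}

\begin{proof}
Every real random variable $X$ satisfies $\E X_+\le\E\log(1+e^X)\le\log(1+\E e^X)$. The singular part of $\partial_pG$ is non-positive, so Theorem \ref{thm:growth} gives
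\[
2\pi\tau\,\E\big[(\partial_pG)_+(I)\big]\le\int_I\log\Big(1+\frac S{S_0}\Big)\d k .
\]
By Jensen's inequality and $\int S\le2\pi\Ec_0$, the right-hand side is at most $2\pi C_I$. The last assertion follows from tightness, the continuity of $\Rc_{I,h}$, and the bound $\Rc_{I,h}(G)\le(\partial_pG)_+(I)$.
\end{proof}

\subsection{Momentum balance and the plateau}
Let $N_0(p)=\int_0^pG_0-S_0(p)/2\pi$, and let $N^*$ be its least concave majorant. The saturated state of quasilinear theory has distribution $(N^*)'$ and spectrum
\[
S_{\rm pl}=2\pi(N^*-N_0).
\]
The distribution is constant on every interval where $S_{\rm pl}>0$; compare \cite{HG23}.

\begin{theorem}\label{thm:plateau}
Assume that, for every $\tau>0$, the family
\[
\big\{|A(t,0)|^2:\ 0\le t\le\tau/\eps,\ 0<\eps\le1\big\}
\]
is uniformly integrable. For each $\tau$, choose a limit point $(\mu_\tau,G_\tau)$. Along the corresponding sequence, the measures $\frac\eps\tau\int_0^{\tau/\eps}\mu^\eps_t\d t$ converge vaguely to a measure with a continuous density $S_\tau^{\rm av}$, and
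\begin{equation}\label{eq:balance}
2\pi(\E G_\tau-G_0)=\partial_p(S_\tau^{\rm av}-S_0).
\end{equation}
Moreover, $\liminf_{\tau\to\infty}S_\tau^{\rm av}(k)\ge S_{\rm pl}(k)$ for every $k$.
\end{theorem}

\begin{proof}
\textbf{Part 1: a corrected test function.}
We use a corrector of oscillation-centre type \cite{Dew73}. Let $\phi\in C_c^\infty(\R;\R)$, and write $\phi'(p)=\int\varrho(r)e^{ipr}\d r$. For $y>0$, define
\[
c(p,y)=\int_0^\infty\varrho(y+u)e^{ipu}\d u,\qquad c(p,-y)=-\overline{c(p,y)} .
\]
Integration by parts gives $|\partial_p^jc|\le C(1+|p|)^{-1-j}(1+|y|)^{-2}$ for $j\le2$. Put
\[
\begin{gathered}
\Lambda A(t,x)=\int\varrho(y)A(t,x+y)\d y,\qquad Q(t,x,p)=\int c(p,y)A(t,x+y)\d y,\\
\Psi=2\re(Qe^{-i\theta}),\qquad F=2\re(Ae^{-i\theta}).
\end{gathered}
\]
The operators $A\mapsto\Lambda A$ and $A\mapsto Q$ have symbols $\phi'(k)$ and $(\phi'(k)-\phi'(p))/(i(k-p))$. Therefore
\[
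(\partial_x+p\,\partial_\theta)\Psi=2\re(\Lambda A\,e^{-i\theta})-\phi'(p)F .
\]
Test the equation for $f$ with $\phi+\sqrt\eps\,\Psi$, take expectations and use stationarity. This gives
\begin{multline*}
\frac{\rm d}{{\rm d}t}\E\int(\phi+\sqrt\eps\,\Psi)f\d z\\
=2\sqrt\eps\re\E[\Lambda A\,\bar J]+\sqrt\eps\,\E\int\partial_t\Psi\,f\d z+\eps\,\E\int F\,\partial_p\Psi\,g\d z .
\end{multline*}
The first term on the right equals $-\frac{\rm d}{{\rm d}t}\frac1{2\pi}\int\phi'\d\mu^\eps_t$. The other two add up to $2\eps\re\int(I_1+I_2+I_3)\d y$, where
\begin{align*}
I_1&=-\E\big[J(t,y)\,f_{-1}[c(\cdot,y)](t,0)\big],\\
I_2&=\E\big[A(t,0)A(t,y)\,f_{-2}[\partial_pc(\cdot,y)](t,0)\big],\\
I_3&=\E\big[\overline{A(t,0)}A(t,y)\,w_y(t,0)\big],\qquad w_y(t,x)=\int\partial_pc(p,y)\,g(t,x,z)\d z .
\end{align*}

\textbf{Part 2: the remainders vanish.}
Each $I_j$ is bounded by $C(1+|y|)^{-2}$, so we may fix $y$. All norms and limits below refer to expectation combined with the average over $t\in[0,\tau/\eps]$.

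In $I_1$, the factor $f_{-1}[c]$ tends to zero in $L^1$ by \eqref{eq:mix}. It is bounded in $L^4$, because $|f_{-1}[c]|\le C\|f\|_{L^2(\d z)}\le Cm^{1/2}$. So it tends to zero in $L^2$, while $J$ is bounded in $L^2$.

In $I_2$, the factor $f_{-2}[\partial_pc]$ is bounded and tends to zero in $L^1$, and the product of the two fields is uniformly integrable.

For $I_3$, let $y>0$ and $M(t)=\overline{A(t,0)}A(t,y)$. Since $w_{-y}=-\overline{w_y}$, stationarity gives
\[
\re\big(I_3(y)+I_3(-y)\big)=\re\E\big[M(t)\big(w_y(t,0)-w_y(t,y)\big)\big].
\]
The function $w_y$ is bounded. By \eqref{eq:free} with $n=0$ and uniform integrability, we may replace $w_y(t,0)$ by $w_y(t+y,y)$. After a shift of the time variable in this term, the time average tends to zero, because $\E|M(t+y)-M(t)|\le C\sqrt\eps$.

The term $\sqrt\eps\,\E\int\Psi f\d z$ is $O(\sqrt\eps)$. We conclude that, for every $\sigma\le\tau$,
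\[
\E\int\phi\,f(\sigma/\eps,0,z)\d z+\frac1{2\pi}\int\phi'\,\big(\d\mu^\eps_{\sigma/\eps}-S_0\d k\big)\to0 .
\]
These quantities are bounded, so we can average over $\sigma\in[0,\tau]$. Hence \eqref{eq:balance} holds in distributions for every vague limit of the averaged measures. Such a limit is a finite measure, and $\E G_\tau-G_0\in L^1$. So it has the density
\[
S_\tau^{\rm av}(p)=S_0(p)+2\pi\int_{-\infty}^p(\E G_\tau-G_0).
\]

\textbf{Part 3: the plateau.}
The functions $N_\tau=N_0+S_\tau^{\rm av}/2\pi$ lie above $N_0$ and have derivative $\E G_\tau\in[0,1]$. By \eqref{eq:cons} and the last formula, they are locally bounded uniformly in $\tau$. By Theorem \ref{thm:relax}, every locally uniform limit of $N_\tau$ as $\tau\to\infty$ is concave. It therefore lies above $N^*$.
\end{proof}

\section{Relaxation for the Vlasov--Poisson system}\label{sec:VP}

In this section we transfer Theorem \ref{thm:relax} to the physical equations. Denote time by $s$ and position by $q\in\R$. The electrons consist of a cold bulk with density $n$ and velocity $u$, and of a tail $f^{\rm b}(s,q,v)$. On a fixed neutralizing background,
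\begin{equation}\label{eq:VP}
\begin{cases}
\partial_sn+\partial_q(nu)=0,\qquad\partial_su+u\,\partial_qu=E,\\
\partial_sf^{\rm b}+v\,\partial_qf^{\rm b}+E\,\partial_vf^{\rm b}=0,\\
\partial_qE=n+\int f^{\rm b}\d v-1-n_{\rm b},
\end{cases}
\end{equation}
where $E$ has compact support in $q$. A solution means a field with $E$ and $\partial_qE$ continuous, together with the densities transported by its characteristics, such that the bulk characteristics do not cross.

Fix $\tau$ and $\eps$, and put $T=\tau/\eps$. To give the tail finite mass, let $G_0^L(p)=G_0(p)\chi(p/L)$ for $L>R$. Here $\chi$ is smooth and non-decreasing, with $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$. For a beam of width $\Delta\in(0,1]$, we take
\[
f^{\rm b}(0,q,v)=2\eps\Delta^2\,G_0^L\Big(\frac{v-1}\Delta\Big),\qquad n_{\rm b}=2\eps\Delta^3\int G_0^L\d p .
\]
The bulk particle with equilibrium position $\alpha$ is at $\alpha+\xi(s,\alpha)$, and initially
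\[
\xi-i\partial_s\xi=-2\sqrt\eps\,\Delta^2\,(\omega A_0)(\Delta\alpha)\,e^{-i\alpha},
\]
where $\omega\in C_c^\infty(\R)$ equals one on $[-T,0]$. The linear growth rate is of order $\eps\Delta$, so the kinetic time $\tau$ corresponds to $s_*=\tau/(\eps\Delta)$. The profile recorded at $q=0$ is
\[
G^{\eps,L,\Delta}(p)=\frac1{2\eps\Delta^2s_*}\int_0^{s_*}f^{\rm b}(s,0,1+\Delta p)\d s\in[0,1].
\]

\begin{theorem}\label{thm:VP}
For almost every seed and every $L>R$, system \eqref{eq:VP} has a solution on $[0,s_*]$ for all sufficiently small $\Delta$, and
\[
\lim_{L\to\infty}\lim_{\Delta\to0}G^{\eps,L,\Delta}=G^\eps\qquad\text{weakly-$*$ in }L^\infty(\R).
\]
Consequently, for every $\tau>0$, every bounded interval $I$ and every $0<h<|I|$,
\[
\limsup_{\eps\to0}\lim_{L\to\infty}\lim_{\Delta\to0}\E\,\Rc_{I,h}(G^{\eps,L,\Delta})\le\frac{C_I}\tau ,
\]
where $\Rc_{I,h}$ is given the value $1$ if the solution does not exist up to $s_*$.
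\end{theorem}

\begin{proof}
The second assertion follows from the first, by dominated convergence and Theorem \ref{thm:relax}. The limit $L\to\infty$ is taken in Appendix \ref{app}, so we fix $L$ and the seed. In this proof, constants may depend on everything except $\Delta$, and $o(1)$ is uniform as $\Delta\to0$.

\textbf{Part 1: characteristics and existence.}
Put $t=\Delta s$. Write the position and velocity of the tail particle starting at $(q_0,1+\Delta p_0)$ as $s+\vartheta(t)$ and $1+\Delta w(t)$, where $p_0\in\operatorname{supp}G_0^L$. The excess tail charge to the left of $q$ is $e(s,q)=2\eps\Delta^3\,\Gamma(t,q-s)$, with
\begin{equation}\label{eq:Gamma}
\Gamma(t,\theta)=\iint G_0^L(p_0)\big(\one_{\{\vartheta(t)<\theta\}}-\one_{\{q_0+p_0t<\theta\}}\big)\d q_0\d p_0 .
\end{equation}
As in \cite{Daw59}, as long as the bulk characteristics do not cross,
\[
E(s,\alpha+\xi)=-\xi+e(s,\alpha+\xi),\qquad\partial_s^2\xi+\xi=e(s,\alpha+\xi).
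\]
Define $\mathsf a(t,\alpha)$ by $\xi-i\partial_s\xi=-2\sqrt\eps\,\Delta^2\,\mathsf a\,e^{-i(\alpha-s)}$. The equations become
\begin{align}
\partial_t\mathsf a&=i\sqrt\eps\,\Gamma(t,\alpha+\xi-s)\,e^{i(\alpha-s)},\label{eq:a}\\
\dot\vartheta=w,\qquad\dot w&=2\sqrt\eps\re\big(\mathsf a(t,\alpha)e^{-i(\alpha-s)}\big)+2\eps\Delta\,\Gamma(t,\vartheta).\label{eq:w}
\end{align}
In \eqref{eq:w}, $\alpha$ labels the bulk particle at the position of the tail particle, so that $\alpha+\xi-s=\vartheta$.

We have $|\Gamma|\le C\sup|\vartheta-q_0-p_0t|$. By Gr\"onwall's inequality, $\mathsf a$, $w$, $\vartheta-q_0$ and $\Gamma$ are bounded by $C$ for $t\le T$. It follows that $|\xi|\le C\Delta^2$. Since $f^{\rm b}\le2\eps\Delta^2$ and its velocity support has length at most $C\Delta$, also $|\partial_qe|\le C\Delta^3$. The derivative $\xi'=\partial_\alpha\xi$ solves $\partial_s^2\xi'+\xi'=(1+\xi')\,\partial_qe$ with data $O(\Delta^2)$. Hence $|\xi'|\le C\Delta^2$ for $s\le s_*$. For small $\Delta$, the bulk characteristics therefore do not cross and $\partial_qE$ stays bounded. The local solution given by the usual iteration on characteristics thus extends to $[0,s_*]$.

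\textbf{Part 2: convergence of the characteristics.}
In the rest of the proof, $(A,g)$ denotes the solution of \eqref{eq:main} with data $(\omega A_0,G_0^L)$. For $t\le T$, the field $A$ has compact support in $x$, so it is uniformly continuous. Let $(\Theta,V)(t;y,q_0,p_0)\in\R^2$ be its characteristic along the line $x=y+t$, starting from $(q_0,p_0)$. Define $\Gamma^0(t,x,\theta)$ by \eqref{eq:Gamma}, with $\Theta(t;x-t,q_0,p_0)$ in place of $\vartheta(t)$.

The map $(q_0,p_0)\mapsto(\Theta,V)$ preserves area and $V$ is bounded. Hence changing all the phases $\Theta$ by at most $\delta$ changes $\Gamma^0$ by at most $C\delta$. In particular, $\Gamma^0$ is uniformly continuous. It is $2\pi$-periodic in $\theta$, and $\partial_\theta\Gamma^0=\int(g-G_0^L)\d p$. So
\begin{equation}\label{eq:avg}
\frac1{2\pi}\int_0^{2\pi}i\,\Gamma^0(t,x,\theta)e^{i\theta}\d\theta=-J(t,x).
\end{equation}
Let
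\[
\Dc(t)=\sup_\alpha|\mathsf a(t,\alpha)-A(t,\Delta\alpha)|+\sup_{q_0,p_0}\big|(\vartheta,w)(t)-(\Theta,V)(t;\Delta q_0,q_0,p_0)\big| .
\]
Only particles with $|q_0-\theta|\le C$ contribute to $\Gamma$ or $\Gamma^0$ at the phase $\theta$. For these, $|\vartheta(t)-\Theta(t;\Delta\theta,q_0,p_0)|\le\Dc(t)+o(1)$. Therefore
\[
|\Gamma(t,\theta)-\Gamma^0(t,\Delta\theta+t,\theta)|\le C\Dc(t)+o(1),
\]
and \eqref{eq:a} becomes
\[
\partial_t\mathsf a=i\sqrt\eps\,\Gamma^0\big(t,\Delta\alpha,\alpha-t/\Delta\big)e^{i(\alpha-t/\Delta)}+O(\Dc)+o(1).
\]
Integrate in $t$. By uniform continuity, we may average over the fast phase at the cost of $o(1)$. With \eqref{eq:avg}, this gives
\[
|\mathsf a(t,\alpha)-A(t,\Delta\alpha)|\le C\int_0^t\Dc+o(1).
\]
In \eqref{eq:w} we have $\Delta\alpha=\Delta q_0+t+O(\Delta)$ and $\alpha-s=\vartheta+O(\Delta^2)$. Hence
\[
\dot w=2\sqrt\eps\re\big(A(t,\Delta q_0+t)e^{-i\vartheta}\big)+O(\Dc)+o(1).
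\]
Gr\"onwall's inequality yields $\sup_{t\le T}\Dc(t)\to0$.

\textbf{Part 3: the recorded profile.}
For small $\Delta$, every tail particle moves to the right. It crosses $q=0$ at most once, at a time $t_{\rm c}=-\Delta q_0+O(\Delta)$. For $\phi\in C_c(\R)$, counting the flux through $q=0$ gives
\[
\int(1+\Delta p)\,\phi\,G^{\eps,L,\Delta}\d p=\frac\Delta T\iint G_0^L(p_0)\,\phi(w(t_{\rm c}))\,\one_{\{0<t_{\rm c}<T\}}\d q_0\d p_0 .
\]
Substitute $q_0=-t/\Delta$. By Part 2, the right-hand side equals
\[
\frac1T\int_0^T\!\!\int G_0^L(p_0)\,\phi\big(V(t;-t,-t/\Delta,p_0)\big)\d p_0\d t+o(1).
\]
The function $V$ is periodic in the initial phase. Averaging over this phase, we obtain the limit $\frac1T\int_0^T\int\phi\,g(t,0,z)\d z\d t$. By Proposition \ref{prop:wp}, the factor $\omega$ does not affect this expression. Thus $G^{\eps,L,\Delta}$ converges weakly-$*$ to the profile \eqref{eq:Geps} associated with the data $(A_0,G_0^L)$.
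\end{proof}

\appendix

\section{Removal of the velocity cut-off}\label{app}

Fix $\eps$ and a continuous $A_0$. Let $(A^L,g^L)$ and $(A,g)$ solve \eqref{eq:main} with initial profiles $G_0^L$ and $G_0$. We show that $g^L\to g$ pointwise as $L\to\infty$. By dominated convergence, this completes the proof of Theorem \ref{thm:VP}.

For $L>R$ we have $(G_0^L)'=G_0'+L^{-1}\chi'(\cdot/L)$, which is bounded in $L^1$. So the estimates in the proof of Proposition \ref{prop:wp} are uniform in $L$. Let $\Jc^L$ be the functional associated with $G_0^L$. For fixed $B\in C([0,t];\C)$,
\[
\Jc^L[B,0](t)-\Jc[B,0](t)=-\int L^{-1}\chi'(p/L)\,\lambda(p)\d p,
\]
where
\[
\lambda(p)=\int_0^t\!\!\int_0^{2\pi}e^{i\Theta_B(t;y,z)}F_B(y,\theta)\,\frac{\d\theta}{2\pi}\d y .
\]
The deviation $\delta(x)=\Theta_B(x;y,z)-\theta-p(x-y)$ satisfies, by \eqref{eq:Theta},
\[
|\delta(x)|\le\Big|\int_y^x(x-u)F_B\big(u,\theta+p(u-y)\big)\d u\Big|+2t\int_y^x|B||\delta|\d u .
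\]
The first term is bounded, and tends to zero as $p\to-\infty$ by the Riemann--Lebesgue lemma. By Gr\"onwall's inequality and dominated convergence, so does $\delta(t)$. Hence
\[
\lambda(p)=\int_0^tB(y)e^{ip(t-y)}\d y+o(1)\to0\qquad\text{as }p\to-\infty,
\]
and $\Jc^L[B,0](t)\to\Jc[B,0](t)$ boundedly.

Let $\mathsf d=\limsup_{L\to\infty}|A^L-A|$, which is locally bounded. Subtract the two equations \eqref{eq:volterra} and use the uniform Lipschitz bound for $\Jc^L$. By Fatou's lemma, on each triangle
\[
\mathsf d(t,x)\le C\int_0^t\!\!\int_0^s\mathsf d(u,x-s+u)\d u\d s .
\]
Iterating this inequality gives $\mathsf d=0$. So $A^L\to A$ in $L^1$ along every line segment $x-t=\text{const}$, and the backward characteristics converge. Since $G_0^L=G_0$ on $[-L,\infty)$, it follows that $g^L\to g$ pointwise.

\end{document}
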